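\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sym}[1]{\mathrm{Sym}(#1)}
\newcommand{\grp}[1]{\langle #1 \rangle}
\newcommand{\cent}[2]{\mathrm{C}_{#1}(#2)}
\newcommand{\zent}[1]{\mathrm{Z}(#1)}
\newcommand{\vst}[2]{G_{#1}^{[#2]}}

\title[Graph-restrictive Frobenius groups]{A short proof that Frobenius groups with complement of prime order are graph-restrictive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giudici and Morgan showed that the Frobenius groups $3^n{:}2$ are graph-restrictive. We give a short proof, which needs only Sylow's Theorem and basic properties of $p$-groups, and which applies to every Frobenius group with complement of prime order. A further brief argument shows that for local action $3^n{:}2$ a vertex stabiliser has order dividing $16\cdot 3^n$. This bound is sharp, and the argument answers a question of Giudici and Morgan.
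\end{abstract}

\maketitle

\section{Introduction}

Tutte \cite{Tutte1,Tutte2} discovered that an arc-transitive group of automorphisms of a finite connected cubic graph has at most $48$ elements fixing a given vertex. Giudici and Morgan \cite{GM} obtained an analogue of this in valency $3^n$, and our purpose is to give a simpler proof of their theorem. We begin with the definitions. Let $\Gamma$ be a connected graph, finite or infinite, and let $G$ be a vertex-transitive group of automorphisms of $\Gamma$ with finite vertex stabilisers. The pair $(\Gamma,G)$ is \emph{locally} $L$ if the group induced by $G_x$ on the neighbourhood $\Gamma(x)$ of a vertex $x$ is permutation isomorphic to $L$. In the terminology of Verret \cite{verret}, $L$ is \emph{graph-restrictive} if $|G_x|$ is bounded as $(\Gamma,G)$ runs over the locally $L$ pairs. We write $\vst{x}{k}$ for the pointwise stabiliser of the ball of radius $k$ about $x$, and $\vst{xy}{k}=\vst{x}{k}\cap\vst{y}{k}$.

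\begin{thm}
\label{mainthm}
Let $L$ be a Frobenius group whose point stabilisers have prime order, and let $(\Gamma,G)$ be locally $L$. Then $\vst{xy}{3}=1$ for every edge $\{x,y\}$ of $\Gamma$. In particular, $L$ is graph-restrictive.
\end{thm}

The main theorem of \cite{GM} is the last assertion for the Frobenius group $3^n{:}2$ of degree $3^n$ with elementary abelian kernel. The proof given there yields $\vst{x}{4}=1$, and the paper ends by asking whether $\vst{x}{3}$ can be nontrivial. Our second theorem shows that it cannot, and gives Tutte's bound when $|A|=3$.

\begin{thm}
\label{sharpthm}
Let $A$ be a nontrivial abelian group of odd order, let $L$ be the group of permutations $a\mapsto \pm a+c$ of $A$, where $c\in A$, and let $(\Gamma,G)$ be locally $L$. Then $|G_x|$ divides $16|A|$ and $\vst{xy}{2}=1$ for every edge $\{x,y\}$ of $\Gamma$.
\end{thm}

Interest in such results stems from the conjecture of Weiss \cite{weisscon} that every primitive group is graph-restrictive. Poto\v{c}nik, Spiga and Verret \cite{PSV} extended the conjecture to \emph{semiprimitive} groups, the transitive groups in which each intransitive normal subgroup is semiregular. Frobenius groups are among these. Building on \cite{sami,verret}, they used a theorem of Glauberman to settle a class which includes the groups of Theorem~\ref{mainthm} that are generated by two point stabilisers \cite[Corollary 10]{PSV}. For $3^n{:}2$ this requires $n=1$. In a second paper \cite{GM2}, Giudici and Morgan dealt with semiprimitive groups having a regular normal nilpotent subgroup of order coprime to six. They recorded as open the groups of Theorem~\ref{sharpthm} in which $A$ is a $3$-group that is not elementary abelian. Later results on related local actions rest on substantial theorems of local group theory: Spiga \cite{spiga} treated primitive affine groups with the Local $C(G,T)$ Theorem, and Morgan \cite{morgan} treated symmetric groups acting on ordered pairs with Stellmacher's pushing up theorem \cite{stell}.

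Like \cite{GM}, we work in the setting of Goldschmidt's amalgam method \cite{gold} (see also \cite[10.3]{KS} and \cite{stell}). We attach an abelian group $Z_x$ to each vertex and show that the resulting critical distance $b$ is at most two. We keep from \cite{GM} the idea of using blocks of the local action, the plan of moving a critical pair by two steps, and the commutator calculation in Lemma~\ref{lem:shift}. Three observations make the rest of that proof unnecessary. First, the commutator of the groups at the two ends of a critical walk is determined by the first arc of the walk, and also by the last. This replaces the study of $Z_x$ as a module, and with it the use of representations, coprime action and chief factors. Second, a subgroup that is attached equivariantly to more than a third of the neighbours of a vertex is attached to all of them. This replaces the selection of bases of $\mathbb F_3^n$, so that the structure of the Frobenius kernel plays no part. Third, we choose $Z_x$ inside $\vst{x}{k}$, so that $b\geqslant k$ holds by definition. The separate argument by which \cite{GM}, following Weiss \cite{weissgold}, passes from a bound on $b$ to a bound on $|G_x|$ is then not needed. Neither is Tutte's theorem, which is quoted in \cite{GM} for the case $n=1$.

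Sections~\ref{sec:prelim} and~\ref{sec:amalgam} contain the whole proof of Theorem~\ref{mainthm}. Section~\ref{sec:sharp} is needed only for Theorem~\ref{sharpthm}.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $L$ is a Frobenius group of degree $d$ with point stabilisers of prime order $p$, and $(\Gamma,G)$ is locally $L$. Thus $G$ is transitive on arcs. For an arc $(x,y)$ put $Q_x=\vst{x}{1}$ and $G_{xy}=G_x\cap G_y$. The hypothesis on $L$ says that $|G_{xy}:Q_x|=p$ and that $y$ is the only neighbour of $x$ fixed by $G_{xy}$. In particular $d\equiv 1 \pmod p$.

\begin{lem}
\label{lem:sylow}
The group $G_{xy}$ is a Sylow $p$-subgroup of $G_x$.
\end{lem}
\begin{proof}
Let $g\in G_{xy}$ have order coprime to $p$. Whenever $g$ fixes an arc $(u,v)$ it lies in $Q_v$, and so fixes every arc $(v,w)$. By connectivity $g=1$. Hence $G_{xy}$ is a $p$-group, and its index in $G_x$ is $d$.
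\end{proof}

A family of subgroups $K_{uv}$ of $G$, one for each arc $(u,v)$, is \emph{equivariant} if $(K_{uv})^g=K_{u^gv^g}$ for all $g\in G$. Each family to which we apply the next lemma is equivariant by its definition.

\begin{lem}
\label{lem:third}
Let $(K_{uv})$ be an equivariant family and let $(x,y)$ be an arc.
\begin{itemize}
\item[(a)] If $w\in\Gamma(x)$ and $G_{xy}$ normalises $K_{xw}$, then $K_{xw}=K_{xy}$.
\item[(b)] If $K_{xw}=K_{xy}$ for more than $d/3$ vertices $w\in\Gamma(x)$, then this holds for all $w\in \Gamma(x)$.
\item[(c)] If the hypothesis of (b) holds and $K_{xy}=K_{yx}\leqslant G_{xy}$, then $K_{xy}=1$.
\end{itemize}
\end{lem}
\begin{proof}
(a) The group $H=\grp{G_{xw},G_{xy}}$ normalises $K_{xw}$. By Lemma~\ref{lem:sylow} and Sylow's Theorem there is $h\in H$ with $(G_{xw})^h=G_{xy}$. Then $G_{xy}$ fixes $w^h$, so $w^h=y$ and $K_{xw}=(K_{xw})^h=K_{xy}$.

(b) The subgroups $K_{xw}$ with $w\in\Gamma(x)$ are permuted transitively by $G_x$, so they occur equally often, and there are at most two of them. As $G_{xy}$ normalises one, it normalises each. Now apply (a).

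(c) By (b) and arc-transitivity, $K_{vu}=K_{uv}=K_{uw}$ for every vertex $u$ and all $v,w\in\Gamma(u)$. By connectivity the family consists of a single subgroup, which therefore fixes every vertex.
\end{proof}

\section{Amalgam method}
\label{sec:amalgam}

In this section $k\geqslant 1$ is an integer such that $\vst{xy}{k}\neq 1$ for one, and hence every, arc $(x,y)$. We shall show that $k\leqslant 2$. Define
$$Z_x=\Omega_1(\zent{Q_x})\cap \vst{x}{k} \qquad\text{and}\qquad R_{xy}=[Z_x,G_{xy}],$$
where $\Omega_1$ denotes the subgroup generated by the elements of order $p$. Note that $Z_x$ is normal in $G_x$.

\begin{prop}
\label{prop:cent}
We have $\cent{G_{xy}}{Z_x}=Q_x$. In particular, $1\neq R_{xy}\leqslant Z_x$.
\end{prop}
\begin{proof}
Put $K_{xy}=\Omega_1(\zent{G_{xy}})\cap\vst{xy}{k}$, so that $K_{xy}=K_{yx}$. Since $\vst{xy}{k}$ is a nontrivial normal subgroup of the $p$-group $G_{xy}$, we have $K_{xy}\neq 1$. For each $w\in\Gamma(x)$ the inclusions $K_{xw}\leqslant\vst{x}{k}\leqslant Q_x\leqslant G_{xw}$ show that $K_{xw}\leqslant Z_x$. If $G_{xy}$ centralised $Z_x$, then Lemma~\ref{lem:third}(a) and (c) would give $K_{xy}=1$. Hence $Q_x\leqslant\cent{G_{xy}}{Z_x}<G_{xy}$, and the result follows as $|G_{xy}:Q_x|$ is prime.
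\end{proof}

The \emph{critical distance} $b$ is the least distance between vertices $x$ and $v$ such that $Z_x\not\leqslant Q_v$. It exists because $Z_x\neq 1$. Since $Z_x\leqslant \vst{x}{k}$, we have
\begin{equation}
\label{eq:bk}
b\geqslant k.
\end{equation}
We call a walk $(x_0,\dots,x_b)$ of length $b$ \emph{critical} if $Z_{x_0}\not\leqslant Q_{x_b}$.

\begin{prop}
\label{prop:crit}
If $(x_0,\dots,x_b)$ is critical, then so is its reverse. Moreover,
$$G_{x_bx_{b-1}}=Q_{x_b}Z_{x_0}\qquad\text{and}\qquad R_{x_0x_1}=R_{x_bx_{b-1}}.$$
\end{prop}
\begin{proof}
For any walk of length $b$, the minimality of $b$ gives $Z_{x_0}\leqslant Q_{x_{b-1}}\leqslant G_{x_bx_{b-1}}$. So by Proposition~\ref{prop:cent} the walk is critical if and only if $[Z_{x_0},Z_{x_b}]\neq 1$, and this condition is symmetric. For a critical walk we have $G_{x_bx_{b-1}}=Q_{x_b}Z_{x_0}$ because $Q_{x_b}$ has prime index. As $Q_{x_b}$ centralises $Z_{x_b}$, it follows that $R_{x_bx_{b-1}}=[Z_{x_b},Z_{x_0}]$. The reverse walk shows that $R_{x_0x_1}$ is the same group.
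\end{proof}

\begin{lem}
\label{lem:shift}
If $(x_0,\dots,x_b)$ is critical, then $(x_1,\dots,x_b,w)$ is critical for at least $2d/3$ vertices $w\in\Gamma(x_b)$.
\end{lem}
\begin{proof}
Write $u=x_{b-1}$ and $v=x_b$, and suppose that $w\in\Gamma(v)$ and $(x_1,\dots,x_b,w)$ is not critical. Then neither is its reverse, so $Z_w\leqslant Q_{x_1}\leqslant G_{x_0x_1}$. By Proposition~\ref{prop:crit},
$$[Z_{x_0},Z_w]\leqslant R_{x_0x_1}=R_{vu}\leqslant Z_v.$$
Since $Z_{x_0}\leqslant G_v$, this shows that $Z_{x_0}$ normalises $K_{vw}=\grp{Z_v,Z_w}$. So does $Q_v$, and hence so does $G_{vu}=Q_vZ_{x_0}$. Thus $K_{vw}=K_{vu}$ by Lemma~\ref{lem:third}(a). As $1\neq K_{vu}=K_{uv}\leqslant G_{vu}$, Lemma~\ref{lem:third}(c) shows that there are at most $d/3$ such vertices $w$.
\end{proof}

\begin{thm}
\label{thm:b}
The critical distance is at most two.
\end{thm}
\begin{proof}
Suppose that $b\geqslant 3$. Fix a critical walk $(x_0,\dots,x_b)$, put $v=x_b$, and let $W$ be the set of $w\in\Gamma(v)$ for which $(x_1,\dots,x_b,w)$ is critical. By Lemma~\ref{lem:shift}, $|W|\geqslant 2d/3$.

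\begin{claim}
The group $R_{xy}$ depends only on $y$.
\end{claim}

For every $w\in W$, Proposition~\ref{prop:crit} gives $R_{wv}=R_{x_1x_2}$. By Lemma~\ref{lem:third}(b), applied to $K_{vw}=R_{wv}$, the group $R_{wv}$ is the same for all $w\in\Gamma(v)$. The claim follows by vertex-transitivity, and we now write $R_y$ for $R_{xy}$.

\begin{claim}
For every $w\in W$ we have $R_w=R_{x_3}$.
\end{claim}

Applied to $(x_1,\dots,x_b,w)$, Lemma~\ref{lem:shift} provides a critical walk $(x_2,\dots,x_b,w,w')$. Its first arc is $(x_2,x_3)$ because $b\geqslant 3$, so $R_{w'w}=R_{x_2x_3}$ by Proposition~\ref{prop:crit}. This proves the claim.

\medskip

The subgroup $\grp{R_v,R_w}$ of $G_{vw}$ is therefore the same for all $w\in W$. By Lemma~\ref{lem:third}(c) it is trivial, which contradicts Proposition~\ref{prop:cent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
If $\vst{xy}{3}\neq 1$ we may take $k=3$, and then \eqref{eq:bk} contradicts Theorem~\ref{thm:b}. So $G_{xy}$ acts faithfully on the set of vertices within distance three of $x$ or $y$. There are at most $2d^3$ of these, whence $|G_x|\leqslant d\cdot(2d^3)!$.
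\end{proof}

\section{The sharp bound}
\label{sec:sharp}

Now let $L$ be as in Theorem~\ref{sharpthm}, so that $p=2$ and $d=|A|$. Write $N_{xy}=\vst{xy}{1}=Q_x\cap Q_y$, a subgroup of index at most two in $Q_x$. If $N_{xy}=1$ then $|G_{xy}|$ divides $4$ and the theorem holds. We may therefore apply Section~\ref{sec:amalgam} with $k=1$, that is, with $Z_x=\Omega_1(\zent{Q_x})$. By Lemma~\ref{lem:third}(c) there are at least three distinct subgroups $N_{xw}$ with $w\in\Gamma(x)$. They are conjugate in $G_x$, so each has index exactly two in $Q_x$.

\begin{lem}
\label{lem:elab}
The group $Q_x$ is elementary abelian.
\end{lem}
\begin{proof}
For a $2$-group $X$ let $\Phi(X)$ be the subgroup generated by the squares. We use a standard device of the amalgam method: if $X=YZ$ for a subgroup $Y$ and a central elementary abelian subgroup $Z$, then $\Phi(X)=\Phi(Y)$.

If $b=1$ then every arc is critical, so $Q_x=N_{xw}Z_x$ and $\Phi(N_{xw})=\Phi(Q_x)$ for all $w\in\Gamma(x)$. If $b=2$ then, by Lemma~\ref{lem:shift} and arc-transitivity, $(y,x,w)$ is critical for at least $2d/3$ vertices $w\in\Gamma(x)$. For such $w$ put $Y=N_{xy}\cap N_{xw}$, which has index at most two in both $N_{xy}$ and $N_{xw}$. Since $Z_w$ lies in $N_{xw}$ but not in $Q_y$, we have $N_{xw}=YZ_w$. Likewise $N_{xy}=YZ_y$, and so $\Phi(N_{xw})=\Phi(Y)=\Phi(N_{xy})$. In both cases Lemma~\ref{lem:third}(c) yields $\Phi(N_{xy})=1$.

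Thus $Q_x$ has three distinct elementary abelian subgroups of index two. Any two of them generate $Q_x$ and meet in a central subgroup of index four. If $Q_x$ were nonabelian, each of these intersections would be $\zent{Q_x}$. The three subgroups would then cover $Q_x$, which would have exponent two and so be abelian after all. Hence $Q_x$ is abelian, and it is generated by involutions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharpthm}]
By Lemma~\ref{lem:elab} we have $Z_x=Q_x$, and $G_x/Q_x$, which we identify with $L$, acts on this group. For $w\in\Gamma(x)$ let $s_w$ be the involution of $L$ that fixes $w$. The group $G_{xw}=Q_xQ_w$ centralises $N_{xw}$, but by Proposition~\ref{prop:cent} it does not centralise $Q_x$. So $\cent{Q_x}{s_w}=N_{xw}$.

Choose $w\in\Gamma(x)$ with $N_{xw}\neq N_{xy}$. Then $t=s_ys_w$ acts nontrivially on $Q_x$ and centralises the subgroup $M=N_{xy}\cap N_{xw}$ of index four. Being a translation of $A$, the element $t$ has odd order and generates a normal subgroup of $L$. An automorphism of $Q_x$ that centralises a subgroup of index two has order at most two, so $M=\cent{Q_x}{t}$, and $M$ is normal in $G_x$. It follows that $M=\bigcap_{u\in\Gamma(x)}N_{xu}=\vst{x}{2}$.

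As $G_{xy}$ centralises $M$, it centralises $\vst{xu}{2}$ for every $u\in\Gamma(x)$, and Lemma~\ref{lem:third}(a) and (c) give $\vst{xy}{2}=1$. Hence $\vst{x}{2}$ and $\vst{y}{2}$ are subgroups of index two in $N_{xy}$ with trivial intersection. So $|N_{xy}|$ divides $4$, and $|G_x|=4d\,|N_{xy}|$ divides $16d$.
\end{proof}

\begin{rem}
The bound $16\cdot 3^n$ for $L=3^n{:}2$ is attained for every $n$. For $n=1$ the full automorphism group of Tutte's $8$-cage is an example. For larger $n$, the group $L$ induces $\sym{3}$ on the three orbits of a semiregular normal subgroup of order $3^{n-1}$. In this situation the construction in \cite[Section 4]{morgan} turns a locally $\sym{3}$ pair into a locally $L$ pair with isomorphic arc stabilisers.
\end{rem}

\end{document}
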